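\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\textsf{A Short Proof of the\\ Finitary Andrews-Curtis Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
Borovik, Lubotzky and Myasnikov \cite{BLM} showed that, for $k\geqslant 2$, the Andrews-Curtis class of a normally generating $k$-tuple in a finite group is determined by its image in the abelianisation. We give a self-contained proof about a page long. It changes one entry at a time, always by the same five steps, and needs no induction on the group. The same argument proves the Relativised Finitary AC-Conjecture posed in \cite{BLM}.
\end{abstract}

\section{Andrews-Curtis equivalence}
\label{se:intro}

An \emph{AC-move} on a tuple $(x_1,\dots,x_k)$ of elements of a group $G$ replaces one entry $x_i$ by
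\begin{enumerate}
\item[(1)] $x_ix_j^{\pm1}$ or $x_j^{\pm1}x_i$, where $j\neq i$; or
\item[(2)] $x_i^{-1}$; or
\item[(3)] a conjugate $x_i^g$, where $g\in G$.
\end{enumerate}
Tuples $U$ and $V$ joined by a finite sequence of such moves are \emph{AC-equivalent}, in symbols $U\sim V$.

We write $gp(Y)$ for the normal closure of $Y$ in $G$, and put $G'=[G,G]$ and ${\rm Ab}(G)=G/G'$. As in \cite{BLM}, $N_k(G)$ is the set of $k$-tuples with normal closure $G$, and $d_G(G)$ is the least $k$ for which this set is non-empty. AC-moves preserve $N_k(G)$ and make it into a graph, the \emph{Andrews-Curtis graph} $\Delta_k(G)$. The subject began with the following conjecture of Andrews and Curtis \cite{AC}.

\begin{quote}
\textbf{AC-Conjecture:} \textsl{If $F_k$ is free of rank $k\geqslant 2$, then all tuples in $N_k(F_k)$ are AC-equivalent.}
\end{quote}

Myasnikov \cite{My} proved the analogue for free soluble groups. Borovik, Khukhro and Myasnikov \cite{BKM} treated $k$-generated finite soluble groups, and proposed looking for a counterexample in other finite quotients of $F_k$. That possibility was ruled out by the theorem which we reprove here.

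\begin{theorem}[Borovik, Lubotzky and Myasnikov \cite{BLM}]
\label{th:main}
Suppose that $G$ is a finite group, $k\geqslant\max\{d_G(G),2\}$ and $U,V\in N_k(G)$. Then $U\sim V$ if and only if the images of $U$ and $V$ in ${\rm Ab}(G)$ are AC-equivalent. In other words, each component of $\Delta_k(G)$ is the full preimage of a component of $\Delta_k({\rm Ab}(G))$.
\end{theorem}

The only earlier proof known to us is the original one \cite[Section~7]{BLM}. It takes a counterexample of least order and a tuple subject to two further minimality conditions. It then splits the group into a direct product and shows, by two different arguments, that both factors are abelian. One of these uses balanced words, and the other a case analysis on a minimal normal subgroup.

We construct a path from $U$ to $V$ instead. Lemma~\ref{le:exchange} shows that a single entry can be changed freely within its coset of $G'$, provided the tuple still normally generates $G$. Lemma~\ref{le:anchor} supplies a first entry for which this proviso is automatic.

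Several ingredients come from earlier work. Minimising a normal closure is an idea of \cite[Section~7]{BLM}. The device of multiplying one entry into another, altering the first by commutators and then undoing the multiplication occurs in Claims~3 and~4 there. It also occurs in Guyot's proof \cite{Gu} of the theorem for finitely generated soluble groups, which builds on Burns and Oancea \cite{BO}. Lemma~\ref{le:anchor} is a standard Chinese remainder argument, parallel to the choice of an element of full support in \cite[Section~5]{BLM}. The new point is to combine a minimal normal supplement with Lemma~\ref{le:supp}. This makes the device work in $G$ itself, with no preliminary reductions.

The construction also gives a bound independent of $G$. An \emph{M-transformation} \cite{BM} replaces one entry by any element congruent to it modulo the normal closure of the other entries.

\begin{corollary}
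\label{co:bound}
If $G$ is finite, $k\geqslant 2$, and $U,V\in N_k(G)$ have the same image in ${\rm Ab}(G)$, then at most $5(k+1)$ M-transformations take $U$ to $V$.
\end{corollary}

For related bounds, in soluble groups and in finite groups satisfying a rank condition, see \cite{BO,Gu}.

\section{Relativised Andrews-Curtis equivalence}

Suppose that a group $\Omega$ acts on $G$ by automorphisms. Allowing $g$ in move (3) to range over the semidirect product $G\Omega$ gives the \emph{$AC_{G\Omega}$-moves}. They preserve the set $N_k(G,\Omega)$ of $k$-tuples which lie in no proper $\Omega$-invariant normal subgroup of $G$. Our proof applies to them unchanged.

\begin{theorem}
\label{th:rel}
Suppose that $G$ is finite, $k\geqslant 2$ and $U,V\in N_k(G,\Omega)$. Then $U$ and $V$ are $AC_{G\Omega}$-equivalent if and only if their images in ${\rm Ab}(G)$ are $AC_{{\rm Ab}(G)\Omega}$-equivalent.
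\end{theorem}

Theorems~2.1 and~2.4 of \cite{BLM} give this when $G$ is perfect and when $k$ exceeds the least value for which $N_k(G,\Omega)\neq\emptyset$. The statement for that least value is the Relativised Finitary AC-Conjecture of \cite[Section~2]{BLM}.

\section{Elementary properties of moves and supplements}
\label{se:elem}

\begin{lemma}
\label{le:M}
Every M-transformation can be carried out by AC-moves.
\end{lemma}
{\it Proof.} We have to multiply $x_i$ by finitely many elements $(x_j^g)^{\pm1}$ with $j\neq i$. For each of them, conjugate the $j$th entry by $g$, apply move (1), and conjugate the $j$th entry back. \hfill $\Box$

\medskip

By a \emph{supplement} to a normal subgroup $N$ of $G$ we always mean a \emph{normal} subgroup $X$ of $G$ with $XN=G$.

\begin{lemma}
\label{le:supp}
If $X$ and $Y$ are supplements to $N$, then $G'\leqslant (X\cap Y)N$.
\end{lemma}
{\it Proof.} Both $X$ and $Y$ map onto $G/N$, so $[X,Y]$ maps onto $G'N/N$. As $X$ and $Y$ are normal, $[X,Y]\leqslant X\cap Y$. \hfill $\Box$

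\section{Changing one entry}
\label{se:exchange}

\begin{lemma}
\label{le:exchange}
Let $G$ be finite and $k\geqslant 2$. If two tuples in $N_k(G)$ differ in only one entry and have the same image in ${\rm Ab}(G)$, then they are AC-equivalent.
\end{lemma}
{\it Proof.} Renumbering the entries, write the tuples as $(x,u_2,\dots,u_k)$ and $(y,u_2,\dots,u_k)$, with $y\in xG'$. Put $B=gp(u_2,\dots,u_k)$, and let $A$ be a supplement to $B$ of least order. Since $AB=G$, there is $a\in A$ with $aB=xB$. Put
$$C=gp(au_2,u_3,\dots,u_k).$$
The normal subgroup $CB$ contains $u_2,\dots,u_k$ and $a$, hence also $x$. So $C$ is another supplement to $B$, and Lemma~\ref{le:supp} gives $G'\leqslant(A\cap C)B$. Therefore
$$yB=amB\quad\hbox{for some }m\in A\cap C.$$
Now $gp(am)\leqslant A$ and $gp(am)B=gp(y)B=G$. The minimality of $A$ forces $gp(am)=A$, and in particular $a\in gp(am)$.

Each of the following five steps is thus an M-transformation. The entries $u_3,\dots,u_k$ stay fixed and are not shown.
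\begin{align*}
(x,\,u_2)&\longrightarrow(a,\,u_2) &&\text{since } xB=aB,\\
&\longrightarrow(a,\,au_2) &&\text{since } a\in gp(a),\\
&\longrightarrow(am,\,au_2) &&\text{since } m\in C,\\
&\longrightarrow(am,\,u_2) &&\text{since } a\in gp(am),\\
&\longrightarrow(y,\,u_2) &&\text{since } amB=yB.
\end{align*}
Lemma~\ref{le:M} completes the proof. \hfill $\Box$

\section{Proof of Theorem~\ref{th:main}}
\label{se:proof}

It remains to keep the intermediate tuples inside $N_k(G)$.

\begin{lemma}
\label{le:anchor}
Let $G$ be finite and $(u_1,\dots,u_k)\in N_k(G)$. There is $w\in u_1G'$ such that $(w,x_2,\dots,x_k)\in N_k(G)$ whenever $x_i\in u_iG'$ for $i=2,\dots,k$.
\end{lemma}
{\it Proof.} Let $M_1,\dots,M_r$ be the maximal proper normal subgroups of $G$ which do not contain $G'$ (possibly $r=0$). By maximality, $G'$ and all $M_j$ with $j\neq i$ are supplements to $M_i$. Since $G'M_i=G$, Lemma~\ref{le:supp} shows that the supplements to $M_i$ are closed under intersection. Hence we can choose
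$$c_i\in G'\cap\bigcap_{j\neq i}M_j\quad\hbox{with}\quad c_i\notin M_i.$$
Let $w$ be $u_1$ multiplied by those $c_i$ for which $u_1\in M_i$, in any order. Modulo $M_i$, the element $w$ equals $c_i$ if $u_1\in M_i$, and equals $u_1$ otherwise. So $w$ lies in no $M_i$.

A maximal proper normal subgroup containing $w,x_2,\dots,x_k$ would therefore contain $G'$, and with it $u_1,\dots,u_k$. This is impossible. \hfill $\Box$

\paragraph{Proof of Theorem~\ref{th:main}.}
AC-moves in $G$ induce AC-moves in ${\rm Ab}(G)$, which gives one implication. Conversely, suppose that the images of $U=(u_1,\dots,u_k)$ and $V=(v_1,\dots,v_k)$ are AC-equivalent. Every move in ${\rm Ab}(G)$ lifts to a move in $G$. After applying the lifted moves to $U$, we may assume that $v_i\in u_iG'$ for all $i$. Take $w$ from Lemma~\ref{le:anchor} and consider the sequence
$$U,\quad (w,u_2,\dots,u_k),\quad (w,v_2,u_3,\dots,u_k),\quad\dots,\quad (w,v_2,\dots,v_k),\quad V.$$
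All its terms lie in $N_k(G)$ and have the same image in ${\rm Ab}(G)$, and consecutive terms differ in at most one entry. By Lemma~\ref{le:exchange}, $U\sim V$. \hfill $\Box$

\paragraph{Proof of Corollary~\ref{co:bound}.}
The sequence above uses Lemma~\ref{le:exchange} at most $k+1$ times, and each use takes five M-transformations. \hfill $\Box$

\paragraph{Proof of Theorem~\ref{th:rel}.}
In Sections~\ref{se:elem}--\ref{se:proof}, read `normal' as `normal and $\Omega$-invariant', take conjugates and normal closures in $G\Omega$, and replace $N_k(G)$ by $N_k(G,\Omega)$. The subgroup $G'$ is $\Omega$-invariant, as are products and intersections of $\Omega$-invariant normal subgroups. Every step therefore holds as written. \hfill $\Box$

\subsection*{Final comments}

Finiteness was used only to choose the minimal supplement in Lemma~\ref{le:exchange} and to handle the maximal normal subgroups in Lemma~\ref{le:anchor}. Some hypothesis on $G$ is needed: a recent preprint of Sadofschi Costa \cite[Corollary~C]{SC} shows that the conclusion of Theorem~\ref{th:main} fails for the free product of two copies of the figure-eight knot group.

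\end{document}
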